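\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}{Definition}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Sparse sequences as spectra of singular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which prescribed sets $\Lambda\subset\R$ are spectra of probability measures. We prove that a lacunary set of integers is a spectrum if and only if, for every integer $t\notin\Lambda$, infinitely many points of $\Lambda-t$ lie outside $\Lambda-\Lambda$. Every increasing real sequence with $\lambda_{n+1}-2\lambda_n\to\infty$ is a spectrum of a compactly supported singular continuous measure, and this condition is sharp. The perfect $k$th powers form a spectrum exactly when $k\geq3$. Every increasing sequence whose gaps tend to infinity gives a Riesz basis of exponentials, with bounds arbitrarily close to $1$, for some singular continuous measure. Finally, we construct a singular continuous measure with exactly two spectra up to translation, which disproves the conjecture that there are always continuum many. The measures are limits of Riesz-type products in which a lacunary subsequence of $\Lambda$ supplies completeness.
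\end{abstract}
\maketitle

\section{Introduction}

The integers are the frequencies of an orthonormal basis of exponentials on the unit interval. To generalize this fact, one can fix a measure and look for frequencies, or fix the frequencies and look for a measure. Write $e_t(x)=e^{2\pi itx}$ and $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$. If $E(\Lambda)$ is an orthonormal basis of $L^2(\mu)$ for a Borel probability measure $\mu$ on $\R$, then $\mu$ is a \emph{spectral measure} and $\Lambda$ is a \emph{spectrum} of $\mu$. We say simply that $\Lambda$ \emph{is a spectrum} if such a $\mu$ exists.

The first direction has a long history. For Lebesgue measure on a set it is the subject of Fuglede's conjecture \cite{Fug74}, which Tao \cite{Tao04} disproved in high dimensions. Jorgensen and Pedersen \cite{JP98} found the first singular continuous spectral measure, and Hadamard triples now provide many more \cite{DHL19,LW02}. These measures have a large supply of spectra \cite{DHS09}. Some have Beurling dimension zero \cite{DHL13}, and some are lacunary \cite{AL23}. The dimension can be prescribed \cite{LW23}, and Lu \cite{Lu26} has recently prescribed the upper Beurling density as well. In all these results the measure is given, and the frequencies produced obey congruences dictated by it.

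Much less is known in the second direction. A spectrum of a singular continuous measure has lower Beurling density zero \cite{HLL13}. Wu and Zhao \cite[Question 1.3]{WZ26} asked about the converse. They noted that it is largely open for sets that do not come from the iterative constructions above.

\begin{question}\label{q1}
Is every sufficiently sparse discrete set a spectrum of a compactly supported singular continuous measure? Which sets are?
\end{question}

Their result on this question is a conditional obstruction.

\begin{thmA}[\cite{WZ26}]
If every sufficiently large even integer is a difference of two primes, then the set of primes is not a spectrum.
\end{thmA}

The abundance of spectra in the known examples has led to a second question. An affirmative answer is recorded as a conjecture in the introduction of \cite{HWY26}.

\begin{question}\label{q2}
Does every singular continuous spectral measure have continuum many spectra up to translation?
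\end{question}

Our first result answers Question \ref{q1} completely for lacunary sets of integers. Here a sequence $\lambda_1<\lambda_2<\cdots$ is \emph{lacunary} if $\lambda_n\to\infty$ and $\liminf\lambda_{n+1}/\lambda_n>1$.

\begin{thm}\label{thm:lac}
For a lacunary set $\Lambda\subset\Z$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Lambda$ is a spectrum;
\item $\Lambda$ is a spectrum of a singular continuous measure on $[0,1]$;
\item for every $t\in\Z\setminus\Lambda$, there are infinitely many $\lambda\in\Lambda$ with $\lambda-t\notin\Lambda-\Lambda$.
\end{enumerate}
\end{thm}

For example, $\{1,2,4,8,\ldots\}$ is not a spectrum, whereas $\{0,1,2,4,8,\ldots\}$ is one. For real sequences we find how much sparseness suffices without any arithmetic assumption.

\begin{thm}\label{thm:real}
Every increasing real sequence with $\lambda_{n+1}-2\lambda_n\to\infty$ is a spectrum of a compactly supported singular continuous measure. For every $c\in\R$, there is an increasing sequence with $\lambda_{n+1}-2\lambda_n=c$ for all $n$ that is not a spectrum.
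\end{thm}

No condition of the form $\lambda_{n+1}-\lambda_n\geq\omega(n)$ can replace this hypothesis; see Remark \ref{re:gap}. The method also decides several natural families below the threshold, including families of polynomial growth.

\begin{thm}\label{thm:ex}
\begin{enumerate}[(i)]
\item For an integer $k\geq1$, the set $\{n^k:n\geq0\}$ is a spectrum if and only if $k\geq3$.
\item For $\theta>1$, the set $\{\theta^n:n\geq0\}$ is a spectrum if and only if $\theta$ is not a root of any polynomial $x^i-x^j-1$ with $i>j\geq0$.
\item Let $1\geq p_1\geq p_2\geq\cdots>0$ with $\sum p_n=\infty$, and put each $n\geq1$ in $\Lambda$ independently with probability $p_n$. Then $\Lambda$ is almost surely a spectrum if $\sum p_n^2<\infty$, and almost surely not a spectrum otherwise.
\end{enumerate}
In the affirmative cases the measure can be taken compactly supported and singular continuous.
\end{thm}

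The arithmetic obstructions disappear if an arbitrarily small loss of orthogonality is allowed. We call $\Lambda=\{\lambda_1<\lambda_2<\cdots\}\subset\R$ \emph{sparse} if $\lambda_{n+1}-\lambda_n\to\infty$.

\begin{thm}\label{thm:riesz}
For every sparse $\Lambda$ and every $0<\epsilon\leq1/2$, there is a compactly supported singular continuous probability measure $\mu$ such that $E(\Lambda)$ is a Riesz basis of $L^2(\mu)$ with bounds $1-\epsilon$ and $1+\epsilon$.
\end{thm}

Our last result answers Question \ref{q2} negatively.

\begin{thm}\label{thm:rigid}
Let $\Lambda=\{4^n:n\geq0\}$. There is a singular continuous probability measure on $[0,1]$ whose spectra are exactly the sets $t+\Lambda$ and $t-\Lambda$, $t\in\R$.
\end{thm}

We do not characterize all sparse spectra. The primes are not sparse in our sense, and we make no claim about them.

The proofs share one idea with the lacunary extension in \cite{Lu26}, which builds on \cite{AL23,DHL13}. There a prescribed family of frequencies is left intact, completeness is entrusted to a lacunary family placed too far out to interfere with it, and countably many requirements are met in turn. Our construction has a similar division of labour, but now the unknown is the measure, and the lacunary family must be found inside $\Lambda$. Let $g$ be the part of a test function orthogonal to $E(\Lambda)$. We multiply the measure by $1+2c\operatorname{Re}(\overline g e_\lambda)$ for a very large $\lambda\in\Lambda$, in the manner of a Riesz product \cite{Rie18}. This creates a correlation between $g$ and $e_\lambda$. Because $g\perp E(\Lambda)$, it preserves the orthogonality of $e_\lambda$ to the earlier exponentials. The successive gains are at least comparable to the terms of the harmonic series, and this forces $g$ to become small. A combinatorial relative of Theorem \ref{thm:real} is the theorem of Eigen and Hajian \cite{EH08} that integer sequences growing fast enough tile $\Z$.

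Section \ref{s2} contains the necessary conditions and the basic estimates. Section \ref{s3} proves a general criterion for being a spectrum, together with Theorem \ref{thm:riesz}. Section \ref{s4} deduces the other theorems.

\section{Preliminaries}\label{s2}

We write $\widehat\mu(\xi)=\int\overline{e_\xi}\,d\mu$ and $\Gamma=\Lambda-\Lambda$. Thus $E(\Lambda)$ is orthonormal if and only if $\widehat\mu$ vanishes on $\Gamma\setminus\{0\}$. The first assertion below is a variant of results in \cite{HLL13,WZ26}.

\begin{lem}\label{lem:nec}
Let $\Lambda$ be infinite and bounded below, and let $E(\Lambda)$ be a Riesz basis of $L^2(\mu)$. Then $\mu$ is singular continuous. If the basis is orthonormal, then for each $t\notin\Lambda$ there are infinitely many $\lambda\in\Lambda$ with $\lambda-t\notin\Gamma$.
\end{lem}
\begin{proof}
We have $\sum_\lambda|\ip v{e_\lambda}|^2\asymp\|v\|^2$ for $v\in L^2(\mu)$. The indicator of an atom would make this sum infinite, so $\mu$ has no atoms. Also $\Lambda$ is uniformly discrete, since $\|e_s-e_t\|\to0$ as $s-t\to0$.

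Suppose that $\mu$ has a nonzero absolutely continuous part $w\,dx$. Choose a set $U$ of finite positive Lebesgue measure which is null for the singular part and on which $w$ is bounded away from $0$ and $\infty$. Taking $v=e_\xi\mathbf 1_U/w$ gives
\[
\sum_{\lambda\in\Lambda}|\widehat{\mathbf 1_U}(\lambda-\xi)|^2\geq c>0\qquad(\xi\in\R).
\]
Integrate over $\xi\in[-N-1,-N]$. The left side is then at most a constant times the integral of $|\widehat{\mathbf 1_U}|^2$ over $[N+\min\Lambda,\infty)$. This tends to zero as $N\to\infty$, a contradiction.

Now let the basis be orthonormal and $t\notin\Lambda$. If $\lambda-t\in\Gamma$, then $e_t\perp e_\lambda$. If this held for all but finitely many $\lambda$, then $e_t$ would equal a finite combination of the $e_\lambda$ almost everywhere. A nonzero exponential polynomial has only countably many zeros, so $\mu$ would be atomic.
\end{proof}

Our measures will be limits of measures with explicit densities. We work in one of two models, each consisting of a group $G$ containing $\Lambda$, a weight $\varphi$ and an algebra $\A$.
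\begin{itemize}
\item[(Z)] $G=\Z$, $\varphi=\mathbf 1_{[0,1]}$, and $\A$ consists of the finite sums $\sum_{t\in\Z}c_te_t$.
\item[(R)] $G=\R$, $\varphi(x)=L^{-1}\varphi_1(x/L)$, and $\A$ consists of the sums $\sum_{t\in\R}c_te_t$ with $\sum|c_t|<\infty$. Here $\varphi_1$ is a fixed smooth probability density with compact support, and $L$ is large.
\end{itemize}
For $p=\sum c_te_t\in\A$, put
\[
\|p\|_\A=\sum|c_t|,\qquad
\widetilde p(\xi)=\int p\,\overline{e_\xi}\,\varphi\,dx=\sum c_t\widehat\varphi(\xi-t).
\]
The norm is submultiplicative and dominates the supremum norm. A \emph{density} is a real $h\in\A$ with $\inf h>0$ and $\widetilde h(0)=1$. It defines the probability measure $d\mu_h=h\varphi\,dx$. We denote the inner product and norm of $L^2(\mu_h)$ by $\ip\cdot\cdot_h$ and $\|\cdot\|_h$, so that $\ip p{e_t}_h=\widetilde{ph}(t)$. We let $R_h$ be the orthogonal projection onto $E(\Lambda)^\perp$ in this space.

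\begin{lem}\label{lem:tail}
Let $\Sigma\subset G$ be uniformly discrete. There is a constant $C$ such that, for every $p\in\A$,
\[
\sup_{s\in G}\sum_{\sigma\in\Sigma}|\widetilde p(\sigma-s)|\leq C\|p\|_\A,
\qquad
\lim_{K\to\infty}\sup_{s\in G}\sum_{\substack{\sigma\in\Sigma\\|\sigma-s|\geq K}}|\widetilde p(\sigma-s)|=0.
\]
In model \textup{(Z)} the second sum is zero for large $K$. In model \textup{(R)},
\begin{equation}\label{eq:L}
\sup_{\sigma\in\Sigma}\sum_{\sigma'\in\Sigma\setminus\{\sigma\}}|\widehat\varphi(\sigma-\sigma')|=O(L^{-2}).
\end{equation}
\end{lem}
\begin{proof}
In model (Z), $\widetilde p(n)$ is the $n$th coefficient of $p$, and the claims are clear. In model (R), we have $|\widehat\varphi(\xi)|\leq C_1(1+L|\xi|)^{-2}$. This gives \eqref{eq:L}, and it gives the other two claims for $p=e_t$, with $C$ independent of $t$. The general case follows by summation and dominated convergence.
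\end{proof}

The next lemma will remove small errors in the orthogonality relations. We write $\delta_a$ for the indicator of the point $a$.

\begin{lem}\label{lem:int}
In model \textup{(R)}, suppose that $\Gamma$ is uniformly discrete and $L$ is large. If $b\in\ell^1(\Gamma)$ and $b(-\gamma)=\overline{b(\gamma)}$, then there is a real $u\in\A$ with $\widetilde u|_\Gamma=b$ and $\|u\|_\A\leq2\|b\|_1$. Moreover, there is a density $h$ with $\widetilde h|_\Gamma=\delta_0$.
\end{lem}
\begin{proof}
By \eqref{eq:L}, the matrix $(\widehat\varphi(\gamma-\gamma'))_{\gamma,\gamma'\in\Gamma}$ acts on $\ell^1(\Gamma)$ as $I+T$ with $\|T\|\leq1/4$. Let $u$ be the real part of $\sum y(\gamma)e_\gamma$, where $y=(I+T)^{-1}b$. By the symmetry of $b$ and $\Gamma$, taking the real part does not affect the interpolation conditions. For $b=\delta_0$ we have $\|y-\delta_0\|_1\leq1/3$, and hence $u\geq2/3$.
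\end{proof}

The following recursion drives the proof of completeness.

\begin{lem}\label{lem:rec}
Let $0<\kappa\leq1/4$ and $\eta>0$. There are no infinite sequences $d_k\in[\eta,1]$ and $A_k\geq\sqrt{d_k}$, $k\geq0$, such that
\begin{equation}\label{eq:rec}
d_{k+1}\leq d_k-\tfrac12a_k^2,\qquad A_{k+1}\leq A_k+3a_k,
\qquad\text{where }a_k=\kappa d_k/A_k.
\end{equation}
\end{lem}
\begin{proof}
Both $a_kA_k$ and $a_k$ are at most $1/4$, so $A_{k+1}^2\leq A_k^2+3$. Therefore $a_k^2\geq\kappa^2\eta^2/(A_0^2+3k)$ and $\sum a_k^2=\infty$. But the first inequality in \eqref{eq:rec} gives $\sum a_k^2\leq2$.
\end{proof}

We also quote two counting theorems. They are used only for Theorem \ref{thm:ex}(i).

\begin{thm}[{Heath-Brown \cite[Theorem 1]{HB09}}]\label{thm:HB}
Fix $k\geq3$, a positive integer $M$, a choice of signs, and $\epsilon>0$. The equation $x_1^k\pm x_2^k\pm x_3^k=M$ has $O(H^{9/10+\epsilon})$ integer solutions with $\max|x_i|\leq H$, apart from those in which one of the three signed terms equals $M$.
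\end{thm}

\begin{thm}[{Browning and Heath-Brown \cite[Theorem 1]{BH05}; see \cite[Section 3]{CD17}}]\label{thm:BH}
Let $\Phi\in\Z[X_1,X_2]$ be absolutely irreducible of degree $k$, and let $P_1,P_2>1$. Let $T$ be the largest value of $P_1^{i}P_2^{j}$ over the monomials $X_1^iX_2^j$ occurring in $\Phi$. The number of integer zeros of $\Phi$ with $|x_1|\leq P_1$ and $|x_2|\leq P_2$ is
\[
O_{k,\epsilon}\Bigl(\max\{P_1,P_2\}^\epsilon\exp\frac{\log P_1\log P_2}{\log T}\Bigr).
\]
\end{thm}

\section{Shadows and lacunary completion}\label{s3}

Throughout this section $\Lambda$ is sparse. We first compute the effect of a single high-frequency perturbation. We then identify the frequencies at which it preserves orthogonality, and iterate it.

\begin{lem}\label{lem:pert}
Let $h$ be a density, $g\in\A$ and $c>0$. For $\lambda\in\Lambda$, put
\begin{equation}\label{eq:v}
v_\lambda=ch\,(\overline g e_\lambda+g\overline{e_\lambda}).
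\end{equation}
As $\lambda\to\infty$, we have $\int\psi v_\lambda\varphi\,dx\to0$ for every continuous $\psi$. For every $p\in\A$, we have
\[
\widetilde{pv_\lambda}\big|_\Lambda=c\ip pg_h\,\delta_\lambda+o(1)\quad\text{in }\ell^1(\Lambda).
\]
In model \textup{(Z)} the last error term is zero for large $\lambda$.
\end{lem}
\begin{proof}
The first assertion is the Riemann--Lebesgue lemma. For $\lambda'\in\Lambda$,
\[
\widetilde{pv_\lambda}(\lambda')=c\,\widetilde{ph\overline g}(\lambda'-\lambda)+c\,\widetilde{phg}(\lambda'+\lambda).
\]
At $\lambda'=\lambda$ the first term is $c\ip pg_h$. Both $\min_{\lambda'\ne\lambda}|\lambda'-\lambda|$ and $\min_{\lambda'}(\lambda'+\lambda)$ tend to infinity, so Lemma \ref{lem:tail} applies to all the other terms.
\end{proof}

\begin{de}\label{de:sh}
The \emph{shadow} of $\lambda\in\Lambda$ is
\[
S(\lambda)=\{t\in\R\setminus\Lambda:\lambda-t\in\Gamma\}.
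\]
A finite set $F\subset G\setminus\Lambda$ is \emph{admissible} if, for every $K>0$, there are infinitely many $\lambda\in\Lambda$ with $S(\lambda)\cap[-K,K]\subset F$.
\end{de}

The shadow consists of the frequencies outside $\Lambda$ that are forced to be orthogonal to $e_\lambda$. A finite subset of $G\setminus\Lambda$ containing an admissible set is admissible.

In the next lemma and theorem, $\Gamma$ is uniformly discrete. In model (R) we fix $L$ as in Lemma \ref{lem:int}. Let $\D_0$ be the set of densities $h$ with $\widetilde h|_\Gamma=\delta_0$, that is, those for which $E(\Lambda)$ is orthonormal. For $h\in\D_0$ and $p\in\A$, Lemma \ref{lem:tail} gives
\[
R_hp=p-\sum_{\lambda\in\Lambda}\ip p{e_\lambda}_h\,e_\lambda\in\A.
\]

\begin{lem}\label{lem:step}
Let $F$ be admissible and $h\in\D_0$. Let $g\in\A$ be nonzero and orthogonal to $E(\Lambda\cup F)$ in $L^2(\mu_h)$, and put $c=1/(4\|g\|_\A)$. There are densities $h_\lambda\in\D_0$, indexed by a sequence of $\lambda\in\Lambda$ tending to infinity, such that for all $p,q\in\A$:
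\begin{enumerate}[(i)]
\item $\mu_{h_\lambda}\to\mu_h$ weakly;
\item $R_{h_\lambda}p=R_hp-c\ip pg_h\,e_\lambda+o(1)$ in $\A$;
\item $\ip{R_{h_\lambda}p}{R_{h_\lambda}q}_{h_\lambda}=\ip{R_hp}{R_hq}_h-c^2\ip pg_h\ip gq_h+o(1)$.
\end{enumerate}
In model \textup{(Z)}, the errors in \textup{(ii)} and \textup{(iii)} are zero for large $\lambda$.
\end{lem}
\begin{proof}
Choose $\lambda\to\infty$ so that $K_\lambda=\operatorname{dist}(0,S(\lambda)\setminus F)\to\infty$, and define $v_\lambda$ by \eqref{eq:v}. It is real, and $|v_\lambda|\leq h/2$. Put $w=h\overline g$. Then
\begin{equation}\label{eq:w}
\widetilde{v_\lambda}(\xi)=c\,\widetilde w(\xi-\lambda)+c\,\overline{\widetilde w(-\xi-\lambda)},
\qquad \widetilde w(-t)=\ip{e_t}g_h.
\end{equation}
If $\gamma\in\Gamma$, then $t=\lambda-\gamma$ lies in $\Lambda\cup S(\lambda)$. Either $t\in\Lambda\cup F$, in which case $\widetilde w(\gamma-\lambda)=0$, or $|\gamma-\lambda|\geq K_\lambda$. Since $\Gamma=-\Gamma$, Lemma \ref{lem:tail} shows that $\widetilde{v_\lambda}|_\Gamma\to0$ in $\ell^1(\Gamma)$.

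In model (Z) this restriction is zero for large $\lambda$, and we put $u_\lambda=0$. In model (R), Lemma \ref{lem:int} gives a real $u_\lambda$ with $\widetilde{u_\lambda}=\widetilde{v_\lambda}$ on $\Gamma$ and $\|u_\lambda\|_\A\to0$. In both models,
\[
h_\lambda=h+v_\lambda-u_\lambda
\]
belongs to $\D_0$ for large $\lambda$. Lemma \ref{lem:pert} gives (i).

Let $\alpha(p)$ and $\alpha_\lambda(p)$ be the sequences of coefficients of $p$ with respect to $E(\Lambda)$ in $L^2(\mu_h)$ and $L^2(\mu_{h_\lambda})$. By Lemmas \ref{lem:pert} and \ref{lem:tail},
\[
\alpha_\lambda(p)=\alpha(p)+c\ip pg_h\,\delta_\lambda+o(1)\quad\text{in }\ell^1(\Lambda).
\]
This is (ii). The left side of (iii) equals
\[
\ip pq_{h_\lambda}-\ip{\alpha_\lambda(p)}{\alpha_\lambda(q)}_{\ell^2}.
\]
Now $\ip pq_{h_\lambda}\to\ip pq_h$, and the entries of $\alpha(p)$ and $\alpha(q)$ at $\lambda$ tend to zero. This proves (iii). In model (Z) all the functions are trigonometric polynomials, so each of these errors is eventually zero.
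\end{proof}

\begin{thm}[Lacunary completion]\label{thm:crit}
Let $\Lambda$ be sparse. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\Lambda\subset\Z$, and there are admissible sets $F_1,\ldots,F_r$ with empty intersection;
\item $\Gamma$ is uniformly discrete, and the empty set is admissible.
\end{enumerate}
Then $\Lambda$ is a spectrum of a compactly supported singular continuous measure. In case \textup{(a)} the measure can be taken on $[0,1]$.
\end{thm}
\begin{proof}
In case (a) we use model (Z) and put $B=F_1\cup\cdots\cup F_r$. In case (b) we use model (R) and put $B=\varnothing$.

\step{Step 1: the space of measures.}
Let $\D$ consist of those $h\in\D_0$ for which the functions $R_he_a$, $a\in B$, are pairwise orthogonal in $L^2(\mu_h)$. It is nonempty: it contains $1$ in case (a), and Lemma \ref{lem:int} applies in case (b). Let $X$ be the weak closure of $\{\mu_h:h\in\D\}$ among the probability measures on $\operatorname{supp}\varphi$. This is a compact metrizable space, and $E(\Lambda)$ is orthonormal for every $\mu\in X$.

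For $m\in G\setminus\Lambda$, put
\[
B_m=B\setminus\{m\},\qquad
W_m=\begin{cases}\Lambda,&m\in B,\\ \Lambda\cup B,&m\notin B.\end{cases}
\]
The set $B_m$ is admissible, since in case (a) some $F_i$ omits $m$. For $\eta>0$, let
\[
U(m,\eta)=\bigl\{\mu\in X:\operatorname{dist}_{L^2(\mu)}(e_m,\operatorname{span}E(W_m))^2<\eta\bigr\}.
\]
This set is open, because $\int|e_m-p|^2d\mu$ is continuous in $\mu$ for each exponential polynomial $p$. We shall show that it is dense. Fix a nonempty open set $V\subset X$.

\step{Step 2: the initial residual.}
We consider pairs $(h,g)\in\D\times\A$ with the following properties:
\begin{equation}\label{eq:inv}
\begin{gathered}
\mu_h\in V,\qquad \|g\|_h\leq1,\qquad g\perp E(\Lambda\cup B_m)\text{ in }L^2(\mu_h),\\
g-e_m\text{ has all its frequencies in }W_m.
\end{gathered}
\end{equation}
Such a pair exists. Choose $h\in\D$ with $\mu_h\in V$. If $m\in B$, take $g=R_he_m$, which is orthogonal to $E(B_m)$ by the definition of $\D$. If $m\notin B$, let $g$ be $R_he_m$ minus its projection onto the span of the functions $R_he_a$, $a\in B$.

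\step{Step 3: reducing the residual.}
Let $(h,g)$ satisfy \eqref{eq:inv}, with $d=\|g\|_h^2>0$ and $A=\|g\|_\A$. Apply Lemma \ref{lem:step} with $F=B_m$, and put
\[
h'=h_\lambda,\qquad g'=R_{h'}g
\]
for a large $\lambda$. Since $R_hg=g$, parts (ii) and (iii) of that lemma give
\[
\|g'\|_{h'}^2=d-(cd)^2+o(1),\qquad \|g'\|_\A\leq A+cd+o(1),\qquad cd=\frac d{4A}.
\]

We check that $(h',g')$ satisfies \eqref{eq:inv}. Part (i) gives $\mu_{h'}\to\mu_h$, and $g'-g$ has its frequencies in $\Lambda$. The remaining conditions concern $B$, so we may assume that we are in model (Z), where (iii) is exact. If $a\neq b$ are in $B$, then one of them is in $B_m$, and so $\ip{e_a}g_h\ip g{e_b}_h=0$. Hence $h'\in\D$. If $a\in B_m$, then
\[
\ip{g'}{e_a}_{h'}=\ip{R_{h'}g}{R_{h'}e_a}_{h'}=(1-c^2d)\ip g{e_a}_h=0.
\]

We may therefore repeat this step for as long as $d\geq\eta$. If each $\lambda$ is taken large enough, the successive values of $d$ and $A$ satisfy \eqref{eq:rec} with $\kappa=1/4$. Also $A\geq\sqrt d$. By Lemma \ref{lem:rec}, after finitely many steps we reach a pair with $\|g\|_h^2<\eta$. For this pair, $\mu_h\in V\cap U(m,\eta)$.

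\step{Step 4: completeness.}
By Baire's theorem, the intersection of the sets $U(m,1/j)$, over $j\geq1$ and rational $m\in G\setminus\Lambda$, is a dense $G_\delta$ subset of $X$. Let $\mu$ belong to it. The closed span of $E(\Lambda)$ in $L^2(\mu)$ contains $e_a$ for $a\in B$, and consequently it contains $e_m$ for every rational $m\in G$.

In model (R) these functions span a dense subspace by the Stone--Weierstrass theorem. In model (Z), Bessel's inequality shows that $\mu$ has no atoms, so we may regard it as a measure on the circle and draw the same conclusion. Thus $\Lambda$ is a spectrum of $\mu$. By Lemma \ref{lem:nec}, $\mu$ is singular continuous.
\end{proof}

Without an assumption on the shadows, the perturbation \eqref{eq:v} may destroy orthogonality. However, the errors made at different steps affect essentially different rows of the Gram matrix, so they do not accumulate.

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
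We use model (R). For a density $h$ and $b\in\Lambda$, put
\[
r_h(b)=\sum_{a\in\Lambda\setminus\{b\}}|\widetilde h(a-b)|.
\]
Since $\Lambda$ is sparse, Lemma \ref{lem:tail} gives $r_h(b)\to0$ as $b\to\infty$. Let $\D^\epsilon$ be the set of densities with $\sup_br_h(b)<\epsilon$. By \eqref{eq:L}, it contains $1$ when $L$ is large. For $h\in\D^\epsilon$, the Gram matrix of $E(\Lambda)$ has an inverse of norm at most $2$ on $\ell^1(\Lambda)$. Hence, for $p\in\A$, we have $R_hp\in\A$ and
\begin{equation}\label{eq:proj}
\|R_hp-p\|_\A\leq2\sum_{a\in\Lambda}|\ip p{e_a}_h|.
\end{equation}

\step{Step 1: the perturbation stays in $\D^\epsilon$.}
Fix $h\in\D^\epsilon$ and $m\in\R$. Put $g=R_he_m$, $d=\|g\|_h^2$ and $A=\|g\|_\A$, and assume that $d>0$. Let $c=\epsilon/(4A)$ and $h_\lambda=h+v_\lambda$, with $v_\lambda$ as in \eqref{eq:v}. The function $w=h\overline g$ satisfies $|\widetilde w|\leq A$, and $\widetilde w(-a)=0$ for $a\in\Lambda$. By \eqref{eq:w}, $\widetilde{v_\lambda}(0)=0$. Since also $|v_\lambda|\leq h/2$, the function $h_\lambda$ is a density. Moreover,
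\[
r_{h_\lambda}(b)\leq r_h(b)+c\,\Theta_+(b+\lambda)+c\,\Theta_-(b-\lambda),
\qquad \Theta_\pm(s)=\sum_{a\in\Lambda}|\widetilde w(\pm(a-s))|.
\]

First fix $b$. In $\Theta_+(b+\lambda)$ the term $a=\lambda$ is $|\widetilde w(-b)|=0$. In all the other terms of the two sums, the argument of $\widetilde w$ tends to infinity in modulus, uniformly in $a$. By Lemma \ref{lem:tail}, both sums tend to zero as $\lambda\to\infty$.

Next we need a bound uniform in $b$. For fixed $K$ and large $|s|$, at most one point of $\Lambda$ is within $K$ of $s$. Thus Lemma \ref{lem:tail} gives $\Theta_\pm(s)\leq A+o(1)$ as $|s|\to\infty$. Now $b+\lambda\to\infty$ uniformly in $b$, and $|b-\lambda|\to\infty$ uniformly in $b\neq\lambda$. For $b=\lambda$ we use $\Theta_-(0)=0$. Therefore
\[
r_{h_\lambda}(b)\leq r_h(b)+\epsilon/2+o(1)\quad\text{uniformly in }b.
\]
Apply the estimate for fixed $b$ to the finitely many $b$ with $r_h(b)\geq\epsilon/4$, and the uniform estimate to the others. It follows that $h_\lambda\in\D^\epsilon$ for all large $\lambda\in\Lambda$.

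\step{Step 2: completeness.}
Put $g'=R_{h_\lambda}e_m=R_{h_\lambda}g$. By Lemma \ref{lem:pert}, $\mu_{h_\lambda}\to\mu_h$, and the sequence $(\ip g{e_a}_{h_\lambda})_{a\in\Lambda}$ equals $cd\,\delta_\lambda+o(1)$ in $\ell^1(\Lambda)$. Together with \eqref{eq:proj}, this gives
\begin{gather*}
\|g'\|_\A\leq A+2cd+o(1),\\
\|g'\|_{h_\lambda}^2\leq\|g\|_{h_\lambda}^2-|\ip g{e_\lambda}_{h_\lambda}|^2=d-(cd)^2+o(1).
\end{gather*}
So the iteration can be made to satisfy \eqref{eq:rec} with $\kappa=\epsilon/4$, while staying in any given neighbourhood of $\mu_h$.

Let $X^\epsilon$ be the weak closure of $\{\mu_h:h\in\D^\epsilon\}$. By Lemma \ref{lem:rec}, the open set of $\mu\in X^\epsilon$ with $\operatorname{dist}_{L^2(\mu)}(e_m,\operatorname{span}E(\Lambda))^2<\eta$ is dense for all $m$ and $\eta>0$. Baire's theorem, applied with rational $m$ and $\eta$, gives $\mu\in X^\epsilon$ for which $E(\Lambda)$ is complete. By Fatou's lemma,
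\[
\sum_{a\in\Lambda\setminus\{b\}}|\widehat\mu(a-b)|\leq\epsilon\qquad(b\in\Lambda).
\]
Schur's test now gives the Riesz bounds $1\pm\epsilon$, and Lemma \ref{lem:nec} shows that $\mu$ is singular continuous.
\end{proof}

\section{Prescribed spectra}\label{s4}

It remains to estimate shadows. We begin with an observation valid for every sparse $\Lambda$. If $K$ is fixed, $n$ is large and $t\in S(\lambda_n)\cap[-K,K]$, then
\begin{equation}\label{eq:ab}
\lambda_n-t=\lambda_a-\lambda_b\quad\text{for some }a>n\text{ and }b<a.
\end{equation}
Indeed, $b<a$ because $\lambda_n-t>0$. If $a=n$, then $t=\lambda_b\in\Lambda$. If $a<n$, then $\lambda_a-\lambda_b\leq\lambda_{n-1}-\lambda_1<\lambda_n-K$.

\begin{proof}[Proof of Theorem \ref{thm:lac}]
Clearly (ii) implies (i), and (i) implies (iii) by Lemma \ref{lem:nec}. Assume (iii), and choose $q>1$ with $\lambda_{n+1}\geq q\lambda_n>0$ for large $n$.

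\step{Step 1: the shadows are locally of bounded size.}
Fix $K$ and let $n$ be large. In \eqref{eq:ab} we have
\[
(1-q^{-1})q^{a-n}\lambda_n\leq\lambda_a-\lambda_{a-1}\leq\lambda_n+K\leq2\lambda_n.
\]
Thus $a-n\leq C$, where $C$ depends only on $q$. For each such $a$, the point $\lambda_b$ is within $K$ of $\lambda_a-\lambda_n\geq(q-1)\lambda_n$. For large $n$ this determines $b$. Hence
\[
\#\bigl(S(\lambda_n)\cap[-K,K]\bigr)\leq C\qquad(n\geq n_0(K)).
\]

\step{Step 2: admissible sets.}
Let $t\in\Z\setminus\Lambda$. By (iii), $t\notin S(\lambda)$ for infinitely many $\lambda$. Along a subsequence of these, the indicators of the sets $S(\lambda)\subset\Z$ converge pointwise to the indicator of a set $F(t)$. Step 1 gives $\#F(t)\leq C$. Therefore $F(t)$ is admissible, and $t\notin F(t)$.

Fix $t_0\in\Z\setminus\Lambda$. The set $F(t_0)$ and the finitely many sets $F(t)$ with $t\in F(t_0)$ have empty intersection. Theorem \ref{thm:crit}(a) gives (ii).
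\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The hypothesis implies that $\lambda_n\to\infty$ and that $\Lambda$ is sparse. For fixed $K$, large $n$, $a>n$ and $b<a$, we have
\[
\lambda_a-\lambda_b\geq\lambda_{a-1}+(\lambda_a-2\lambda_{a-1})>\lambda_n+K.
\]
So \eqref{eq:ab} is impossible, and the empty set is admissible.

The differences $\lambda_n-\lambda_b$ with $b<n$ lie in $I_n=[\lambda_n-\lambda_{n-1},\lambda_n-\lambda_1]$. They are separated by at least the smallest gap of $\Lambda$. For large $n$, the interval $I_{n+1}$ lies to the right of $I_n$ at distance $\lambda_{n+1}-2\lambda_n+\lambda_1$, which tends to infinity. Hence $\Gamma$ is uniformly discrete, and Theorem \ref{thm:crit}(b) applies.

For the second assertion, take $\lambda_n=2^n-c$ and $t=-c\notin\Lambda$. Then $\lambda_n-t=\lambda_{n+1}-\lambda_n\in\Gamma$ for every $n$. By Lemma \ref{lem:nec}, $\Lambda$ is not a spectrum.
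\end{proof}

\begin{re}\label{re:gap}
Let $\omega$ be any increasing sequence of positive integers, and define
\[
\lambda_1=\omega(2),\qquad \lambda_{2n}=\lambda_{2n-1}+\omega(4n+2),\qquad \lambda_{2n+1}=\lambda_{2n}+\lambda_n.
\]
Then $\lambda_n\geq\omega(2n)$, and so $\lambda_{n+1}-\lambda_n\geq\omega(n)$ for all $n$. However, $\Lambda\subset\Gamma$ and $0\notin\Lambda$. By Lemma \ref{lem:nec}, $\Lambda$ is not a spectrum.
\end{re}

\begin{proof}[Proof of Theorem \ref{thm:ex}\textup{(i)}]
For $k=1$ we have $\Gamma=\Z$, and $t=-1$ violates the condition in Lemma \ref{lem:nec}. For $k=2$, the set $\Gamma$ contains every integer not congruent to $2$ modulo $4$, and $t=8$ violates it.

Let $k\geq3$ and fix $t\in\Z\setminus\Lambda$; in particular, $t\neq0$. We show that the set of $n$ with $t\in S(n^k)$ has density zero. A finite union of such sets also has density zero, so the empty set is then admissible and Theorem \ref{thm:crit}(a) applies. Discarding finitely many $n$, we have to count the $n\in[1,N]$ for which
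\begin{equation}\label{eq:pow}
n^k-t=a^k-b^k\quad\text{for some integers }a>b\geq0.
\end{equation}
Implied constants may depend on $k$, $t$ and $\epsilon$.

\step{Case 1: $a\leq N^{21/20}$.}
Write \eqref{eq:pow} as $n^k+b^k-a^k=t$ if $t>0$, and as $a^k-n^k-b^k=|t|$ if $t<0$. In the first equation no term equals $t$, since $t\notin\Lambda$. In the second, $a^k=|t|$ would force $n=0$. Theorem \ref{thm:HB} with $H=N^{21/20}$ therefore gives $O(N^{189/200+\epsilon})$ solutions.

\step{Case 2: $a>N^{21/20}$.}
Put $d=a-b$. For large $N$ we have $da^{k-1}\leq a^k-b^k\leq2N^k$. Hence
\[
d\leq2N^{1-(k-1)/20}\leq2N^{9/10},\qquad b\leq2N^k.
\]
Also $d\mid n^k-t$. The congruence $\rho^k\equiv t$ has at most $k$ roots modulo a power of a prime not dividing $kt$. Since $t\ne0$, it has $O(1)$ roots modulo powers of the remaining primes. It thus has $O(d^\epsilon)$ roots $\rho\in[0,d)$ modulo $d$.

Fix $d$ and $\rho$, and write $n=\rho+du$ with $0\leq u\leq N/d$. Then $(u,b)$ is a zero of
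\[
\Phi(u,b)=(\rho+du)^k-t-\bigl((b+d)^k-b^k\bigr).
\]
After an affine change of $u$, this has the form $y^k-Q(b)$ with $\deg Q=k-1$. As $k$ and $k-1$ are coprime, $\Phi$ is absolutely irreducible. Apply Theorem \ref{thm:BH} with $P_1=N/d$ and $P_2=2N^k$. The monomial $b^{k-1}$ occurs in $\Phi$, so $T\geq P_2^2$, and there are $O(N^\epsilon(N/d)^{1/2})$ zeros. Summing over $\rho$ and $d$ gives $O(N^{19/20+2\epsilon})$ solutions.

For small $\epsilon$, both cases contribute $o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}\textup{(ii)}]
If $\theta^i-\theta^j=1$, then $\theta^n=\theta^{n+i}-\theta^{n+j}\in\Gamma$ for all $n$. Lemma \ref{lem:nec} with $t=0$ shows that $\Lambda$ is not a spectrum.

For the converse, we claim that there is $c>0$ such that
\[
\Bigl|\sum_l\pm\theta^{n_l}\Bigr|\geq c\,\theta^{\max n_l}
\]
for every sum of at most four terms with no vanishing nonempty subsum. Otherwise, take such sums for which the ratio of the modulus to $\theta^{\max n_l}$ tends to zero. Pass to a subsequence on which the signs are fixed and each $n_l-\max_{l'} n_{l'}$ is constant or tends to $-\infty$. The terms of the first kind form a vanishing subsum, a contradiction.

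After deleting vanishing subsums, the claim shows that distinct points of $\Gamma$ are at least $c$ apart. Now let $t\in S(\theta^n)$, and write $t=\theta^n-\theta^a+\theta^b$. No two terms cancel, since $t\notin\Lambda$. If $\theta$ is not a root of any of the stated polynomials, then the whole sum does not vanish either. Hence $|t|\geq c\theta^n$. The empty set is admissible, and Theorem \ref{thm:crit}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}\textup{(iii)}]
The set $\Lambda$ is almost surely infinite. Suppose first that $\sum p_n^2=\infty$. For each $d\geq1$, monotonicity gives $\sum_bp_bp_{b+d}=\infty$. The sum diverges over some residue class of $b$ modulo $d+1$, and within one class the events $\{b,b+d\}\subset\Lambda$ are independent. By the Borel--Cantelli lemma, $\Gamma=\Z$ almost surely. Then $t=0$ violates the condition in Lemma \ref{lem:nec}.

Suppose now that $\sum p_n^2<\infty$. Then $\sum_bp_bp_{b+d}$ is finite for each $d\geq1$, so $\Lambda$ is almost surely sparse. This sum also tends to zero as $d\to\infty$, by the Cauchy--Schwarz inequality. Fix $K$, and call $n\in\Lambda$ \emph{bad} if $S(n)$ meets $[-K,K]$. If $n>K$ is bad, then $n-t=a-b$ for some $|t|\leq K$ and $a,b\in\Lambda$ with $a\neq n$ and $a\neq b$. Treating $b=n$ separately, we obtain
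\[
\mathbb P(n\in\Lambda\text{ and }n\text{ is bad})\leq p_n\sum_{|t|\leq K}\Bigl(p_{2n-t}+\sum_bp_bp_{b+n-t}\Bigr)=o(p_n).
\]
Let $\sigma_N=p_1+\cdots+p_N$. The number of bad elements in $[1,N]$ is therefore $o(\sigma_N)$ in probability. By Chebyshev's inequality, $\#(\Lambda\cap[1,N])/\sigma_N\to1$ in probability. Thus, almost surely, infinitely many elements of $\Lambda$ are not bad. Taking $K=1,2,\ldots$, we see that the empty set is almost surely admissible. Theorem \ref{thm:crit}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By the proof of Theorem \ref{thm:real}, the empty set is admissible. Apply the proof of Theorem \ref{thm:crit} in model (Z), with $B=\varnothing$ and $\D=\D_0$. It shows that $\Lambda$ is a spectrum of every measure in a dense $G_\delta$ subset of $X$.

\step{Step 1: removing all other zeros.}
Let $\xi_0\in\R\setminus\Gamma$. Put $\nu=\xi_0$ if $\xi_0\in\Z$, and $\nu=1$ otherwise. Since $\Gamma\subset3\Z$ is symmetric, $\pm\nu\notin\Gamma$ in both cases. From $|\widehat\varphi(\xi)|=|\sin\pi\xi|/|\pi\xi|$ we see that
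\begin{equation}\label{eq:neq}
|\widehat\varphi(\xi-\nu)|\neq|\widehat\varphi(\xi+\nu)|
\end{equation}
at $\xi=\xi_0$. It therefore holds on a compact interval $I$ with $\xi_0$ in its interior.

For $h\in\D_0$ and small $z\in\mathbb C$, the function $h_z=h+ze_\nu+\overline ze_{-\nu}$ belongs to $\D_0$, and
\[
\widehat{\mu_{h_z}}(\xi)=\widehat{\mu_h}(\xi)+z\widehat\varphi(\xi-\nu)+\overline z\,\widehat\varphi(\xi+\nu).
\]
By \eqref{eq:neq}, for each $\xi\in I$ the right side vanishes for exactly one $z=z(\xi)$, which depends smoothly on $\xi$. The curve $z(I)$ has area zero. So there are arbitrarily small $z$ for which $\widehat{\mu_{h_z}}$ has no zero in $I$.

The set of $\mu\in X$ for which $\widehat\mu$ has no zero in $I$ is therefore dense. It is also open, since weak convergence on $[0,1]$ implies locally uniform convergence of Fourier transforms. Countably many of the intervals $I$ cover $\R\setminus\Gamma$. By Baire's theorem, there is $\mu\in X$ with spectrum $\Lambda$ such that
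\begin{equation}\label{eq:zero}
\{\xi\in\R:\widehat\mu(\xi)=0\}=\Gamma\setminus\{0\}.
\end{equation}
This measure is singular continuous by Lemma \ref{lem:nec}.

\step{Step 2: determining the spectra.}
Modulation and complex conjugation show that all the sets $t\pm\Lambda$ are spectra of $\mu$. Conversely, let $\Lambda'$ be a spectrum, translated so that it contains $0$. By \eqref{eq:zero}, each nonzero element of $\Lambda'$ equals $4^a-4^b$ for a unique pair $(a,b)$ with $a\neq b$.

Let $(a,b)$ and $(c,d)$ be two distinct such pairs. The difference of the corresponding elements is again of the form $4^e-4^f$, so
\[
4^a+4^d+4^f=4^b+4^c+4^e.
\]
By uniqueness of base-$4$ expansions, the multisets $\{a,d,f\}$ and $\{b,c,e\}$ coincide. If $a\neq c$ and $d\neq b$, then neither $a$ nor $d$ belongs to $\{b,c\}$, which is impossible. Thus any two pairs agree in one coordinate.

If two pairs have the same first coordinate, then every other pair has it too, since it cannot agree with both of their second coordinates. Otherwise all the pairs have the same second coordinate. Hence $\Lambda'\subset4^a-\Lambda$ for some $a$, or $\Lambda'\subset\Lambda-4^b$ for some $b$. The larger set gives an orthonormal system and $E(\Lambda')$ is complete, so the inclusion is an equality.
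\end{proof}

\end{document}
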